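\documentclass{article}

\usepackage{a4}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}

\newenvironment{proof}{{\flushleft \em Proof : }}{\hfill $\square$ \vspace{4mm}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mo}{{\cal M}^1}
\newcommand{\A}{{\cal A}}
\newcommand{\E}{{\cal E}}
\newcommand{\PP}{{\cal P}}
\newcommand{\ONF}{\Omega_{NF}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Generic measures of geodesic flows are generic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the invariant probability measures of the geodesic flow on a complete non-elementary negatively curved manifold, without compactness or pinching. If the length spectrum is non-arithmetic, we construct a homeomorphism from a dense $G_\delta$ set of fully supported measures onto a dense $G_\delta$ subset of the space of all measure preserving flows, which sends each measure to a flow isomorphic to it. If it is arithmetic, the same holds with suspensions of automorphisms. The theorem extends to non-positive curvature, on a set of measures which is shown to be the largest possible.
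\end{abstract}

\section{Introduction}

On a compact negatively curved manifold, the generic invariant measure of the geodesic flow is ergodic and has full support, by a theorem of K.~Sigmund \cite{si}. Y.~Coud\`ene and B.~Schapira \cite{cs1} removed the compactness assumption. They later added zero entropy and the absence of mixing to the list of generic properties, and asked when weak mixing is generic \cite{cs3}. K.~Belarif \cite{be} proved that it is for topologically mixing flows in pinched curvature, if the manifold is geometrically finite, has a cusp, is a surface or has constant curvature. He conjectured that topological mixing is enough.

\medskip

Our purpose is to determine all the generic properties at once. Let $(Y,\lambda)$ be a standard non-atomic probability space. For a closed subgroup $G\neq\{0\}$ of $\R$, let $\A(G)$ be the Polish space of measure preserving actions of $G$ on $Y$, with the weak topology. Thus $\A(\R)$ is the space of flows and $\A(c\Z)$ is the group of automorphisms of $Y$. We write $\Mo(X)$ for the invariant Borel probability measures on a space $X$, with the topology of convergence against bounded continuous functions.

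\begin{theo}\label{main}
Let $M$ be a connected complete negatively curved manifold whose fundamental group is not cyclic. Suppose that the non-wandering set $\Omega$ of the geodesic flow $g_t$ is not empty, and let $G$ be the closed subgroup of $\R$ generated by the lengths of the closed geodesics.

There is a homeomorphism $h$ from a dense $G_\delta$ subset of $\Mo(\Omega)$, made of measures with full support, onto a dense $G_\delta$ subset of $\A(G)$, such that for every $\mu$ in its domain the flow $(\Omega,\mu,g_t)$ is isomorphic
\begin{itemize}
\item to the flow $h(\mu)$, if $G=\R$;
\item to the suspension of the automorphism $h(\mu)$ under the constant roof $c$, if $G=c\Z$.
\end{itemize}
\end{theo}

Cyclic groups have to be excluded, since $\Omega$ then consists of two periodic orbits. The condition $G=\R$ is equivalent to topological mixing \cite{da,cs3}. The theorem shows that $G$ is the only feature of $M$ on which the ergodic properties of a generic measure depend.

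\begin{corol}\label{cor}
Let $M$ be as above.
\begin{enumerate}
\item A property invariant under isomorphism is generic in $\Mo(\Omega)$ if and only if it holds for the generic flow (case $G=\R$), or for the suspension of the generic automorphism (case $G=c\Z$). If it defines a Borel subset of $\Mo(\Omega)$, then either it or its negation is generic.
\item The generic measure is ergodic and rigid. In particular it has singular spectrum and zero entropy, and it is not mixing.
\item Weak mixing is generic if $G=\R$. Otherwise no invariant measure is weakly mixing.
\item If $G=\R$, the generic measure is disjoint from any ergodic flow given in advance, and from its own image under $v\mapsto -v$.
\end{enumerate}
\end{corol}

The third item answers the question of \cite{cs3} and proves the weak mixing part of Belarif's conjecture, without pinching. We do not study the density of strongly mixing measures, which is its other part.

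\medskip

In non-positive curvature, flat strips may prevent the ergodic measures from being dense \cite{cs2,me1}. Let $\ONF$ be the set of non-wandering vectors whose geodesic bounds no flat strip in the universal cover. Ergodicity is generic on $\ONF$ when this set is open in $\Omega$ and contains three periodic orbits \cite{cs3}; see also \cite{gek}. P.~Mella \cite{me2} extended this to the larger set of \emph{weakly regular} vectors, defined in section \ref{flat}, when $\ONF$ is open in $T^1M$ and the curvature is bounded below. We need none of these assumptions.

\begin{theo}\label{npc}
Let $M$ be a connected complete non-positively curved manifold whose fundamental group is not cyclic, with $\ONF\neq\emptyset$. Let $\PP$ be the closure of $\Mo(\ONF)$ in $\Mo(T^1M)$.
\begin{enumerate}
\item Theorem \ref{main} and Corollary \ref{cor} hold with $\ONF$ in place of $\Omega$. Moreover $\Mo(\ONF)$ is a dense $G_\delta$ subset of $\PP$, so they describe the generic element of $\PP$.
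\item $\PP$ is the largest convex subset of $\Mo(T^1M)$ which meets $\Mo(\ONF)$ and in which the ergodic measures are dense. In particular, $\PP=\Mo(T^1M)$ as soon as the ergodic measures are dense in $\Mo(T^1M)$.
\item $\PP$ contains all invariant measures carried by weakly regular vectors.
\end{enumerate}
\end{theo}

We also show that $\PP$ may contain ergodic measures which are not carried by weakly regular vectors, answering a question of \cite{me2}. We do not obtain a geometric criterion for the equality $\PP=\Mo(T^1M)$.

\medskip

The model for these results is a theorem of E.~Glasner and J.~King \cite{gk} and of D.~Rudolph \cite{ru}: the group of automorphisms and the space of shift invariant measures on a product of copies of a continuum have the same generic properties. See \cite{bht} for an extension. Two points are different here. Orbits of the geodesic flow cannot be concatenated freely, and the errors in time made when gluing infinitely many of them must not add up. Also, we obtain a homeomorphism preserving isomorphism types, and not only an equivalence of generic properties.

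\medskip

Sections 2 and 3 introduce a space of equivariant maps, which projects both to measures and to actions, and study it under a specification property. Section 4 builds the homeomorphism for general actions on Polish spaces. Section 5 proves Theorem \ref{npc}, of which Theorem \ref{main} is a special case, and section 6 gives other examples. An appendix contains the shadowing lemma used in section 5.

\section{Rokhlin towers and equivariant maps}

In sections 2 to 4, $G$ is $\R$ or $\Z$, intervals are intervals of $G$, and $dt$ is the Haar measure. Let $\phi_t$ be a continuous action of $G$ on a Polish space $X$ with $\Mo(X)\neq\emptyset$, and let $d\le1$ be a complete metric on $X$. Put
$$d_L(x,z)=\frac1L\int_{[0,L)}d(\phi_tx,\phi_tz)\,dt .$$
We give $\Mo(X)$ the Kantorovich metric. The distance $d(\mu,\nu)$ is the supremum of $\int\psi\,d\mu-\int\psi\,d\nu$ over $1$-Lipschitz functions $\psi$. It is also the least mean distance in a coupling of $\mu$ and $\nu$. The following remark is a consequence of tightness.

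\medskip
\noindent$(\ast)$ \emph{Let $D$ be a bounded continuous function on $X\times X$ vanishing on the diagonal. If $(x_n,z_n)$ are random pairs, $x_n$ has a fixed law and $\mathbb E\,d(x_n,z_n)\to0$, then $\mathbb E\,D(x_n,z_n)\to0$.}
\medskip

Fix a dense sequence $(A_k)_{k\ge1}$ in the measure algebra of $Y$. The topology of $\A=\A(G)$ is given by the complete metric
$$d(T,T')=\sum_{k\ge1}2^{-k}\sup_{|t|\le k}\lambda(T_tA_k\,\triangle\,T'_tA_k).$$
Let $\E$ be the set of pairs $(T,f)$, where $T\in\A$ and $f:Y\to X$ is a measurable map, taken modulo null sets, with $f\circ T_t=\phi_t\circ f$ almost everywhere for each $t$. This is a closed condition, so $\E$ is complete and separable for the metric $d(T,T')+\int d(f,f')\,d\lambda$. The two maps
$$p:\E\to\Mo(X),\quad p(T,f)=f_*\lambda,\qquad\qquad q:\E\to\A,\quad q(T,f)=T$$
are $1$-Lipschitz. As usual, actions can be realized by Borel actions on points, and equivariant maps can be taken strictly equivariant on an invariant set of full measure \cite[Appendix B]{zi}.

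\medskip

We shall build pairs on auxiliary spaces and bring them back to $Y$. Let $T'$ be an action on a standard probability space $(Y',\lambda')$, and let $\pi:Y'\to Y$ be measure preserving, but not necessarily equivariant. For $T\in\A$, set
$$\Delta(T,\pi)=\sum_{k\ge1}2^{-k}\sup_{|t|\le k}\lambda'(\pi^{-1}T_tA_k\,\triangle\,T'_t\pi^{-1}A_k).$$

\begin{lem}\label{copy}
Let $f':Y'\to X$ be equivariant. There are isomorphic copies $(T^n,f^n)\in\E$ of $(T',f')$ such that, for every $T\in\A$ and every measurable $f:Y\to X$,
$$d(T,T^n)\to\Delta(T,\pi),\qquad \int d(f,f^n)\,d\lambda\to\int d(f\circ\pi,f')\,d\lambda' .$$
In particular, $T^n\to T$ if $\pi$ is a factor map onto $T$.
\end{lem}

\begin{proof}
The space $Y'$ has no atoms, since it maps onto $Y$. So there are isomorphisms $\iota_n:Y'\to Y$ with $\iota_n^{-1}A_k=\pi^{-1}A_k$ for $k\le n$. Then $\iota_n^{-1}A\to\pi^{-1}A$ uniformly on compact subsets of the measure algebra, such as $\{T_tA_k:|t|\le k\}$. Also $f\circ\iota_n\to f\circ\pi$ in measure. Take $T^n=\iota_nT'\iota_n^{-1}$ and $f^n=f'\circ\iota_n^{-1}$.
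\end{proof}

A \emph{tower} of height $L$ and base $B$ is the image of a map $(b,t)\mapsto T'_tb$ which is injective on $B\times[0,L)$. On a tower, an invariant measure has the form $\nu\otimes dt$. Rokhlin's lemma, see \cite{li} for flows, says that an aperiodic action has towers of any height and of measure arbitrarily close to $1$. The measure $\nu$ then has no atoms. If $\pi(T'_tb)=T_t\pi(b)$ on a tower of height $L$ and measure at least $1-\eta$, then $\pi T'_t=T_t\pi$ outside a set of measure $\eta+|t|/L$. Hence
\begin{equation}\label{tower}
\Delta(T,\pi)\le\eta+2/L .
\end{equation}
The \emph{suspension} of height $L$ of an automorphism of a probability space $Z$ is the usual action on $Z\times[0,L)$, with normalized measure. It is a tower of full measure.

The next lemma is classical \cite{ha,dj}. We recall the argument, which works for both groups.

\begin{lem}\label{classical}
The conjugates of any aperiodic action are dense in $\A$. Each of the following properties defines a dense $G_\delta$ subset of $\A$: weak mixing; rigidity, that is, $T_{t_n}\to{\rm Id}$ for some $t_n\to\infty$; disjointness from a given ergodic action.
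\end{lem}

\begin{proof}
Let $R$ be aperiodic. Any $T$ is a limit of copies of the aperiodic action $T\times R$, by Lemma \ref{copy}. If $T$ is itself aperiodic, identify two Rokhlin towers of $R$ and $T$ with the same height and measure. By (\ref{tower}), this gives a conjugate of $R$ close to $T$.

The three properties are $G_\delta$ conditions. For the last one, note that the set of $T$ having a joining $\kappa$ with $|\kappa(A\times B)-\kappa(A\times\cdot)\,\kappa(\cdot\times B)|\ge1/n$ is closed, by compactness of the set of couplings. Each property is satisfied by some aperiodic action. For the last two, take an ergodic action by translations on the $2$-torus which shares no non-trivial eigenvalue with the given action.
\end{proof}

\begin{prop}\label{popen}
The map $p$ is open and onto. The image of $q$ is dense.
\end{prop}

\begin{proof}
Given $T$ and $\mu$, apply Lemma \ref{copy} to the product of $T$ and $(X,\mu)$, with its two projections. We get pairs with $p(T^n,f^n)=\mu$ and $T^n\to T$.

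It remains to prove that $p$ is open. Fix $(T,f)\in\E$, $\mu=f_*\lambda$, $\eps>0$ and $L>2/\eps$. If $\mu'\in\Mo(X)$ is close enough to $\mu$, then by $(\ast)$ there is a coupling $\kappa$ of $\lambda$ and $\mu'$ with $\int d_L(f(y),x)\,d\kappa<\eps$. Let $\kappa_x$ be the conditional law of $y$ given $x$. On $X\times Y^\Z$, let $x$ have law $\mu'$ and, given $x$, let the $y_n$ be independent with laws $\kappa_{\phi_{nL}x}$. This measure is invariant under $(x,(y_n))\mapsto(\phi_Lx,(y_{n+1}))$. On the suspension of height $L$, define
$$\pi(x,(y_n),s)=T_sy_0,\qquad f'(x,(y_n),s)=\phi_sx .$$
The map $\pi$ preserves the measure, and $\Delta(T,\pi)<\eps$ by (\ref{tower}). The map $f'$ is equivariant with law $\mu'$, and $\int d(f\circ\pi,f')<\eps$. Lemma \ref{copy} gives an element of $p^{-1}(\mu')$ within $2\eps$ of $(T,f)$.
\end{proof}

Let $\E_{iso}$ be the set of pairs for which $f$ is an isomorphism from $(Y,\lambda)$ to $(X,f_*\lambda)$.

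\begin{lem}\label{iso}
The set $\E_{iso}$ is a $G_\delta$ subset of $\E$. Its closure contains every pair such that $f_*\lambda$ is aperiodic.
\end{lem}

\begin{proof}
A pair belongs to $\E_{iso}$ if and only if, for all $k$ and $n$, there is a continuous $\psi:X\to[0,1]$ with $\|{\bf 1}_{A_k}-\psi\circ f\|_1<1/n$. These conditions are open.

Suppose that $\mu=f_*\lambda$ is aperiodic. Take a tower in $(X,\mu)$ with base $(B,\nu)$, height $L>2/\eps$ and measure larger than $1-\eps$. Its preimage under $f$ is a tower for $T$, with base $(\hat B,\hat\nu)$, and $f_*\hat\nu=\nu$. Both bases are non-atomic. So, for any finite partition of $B$, there is an isomorphism $j:B\to\hat B$ sending each piece onto its preimage under $f$. If the partition is fine enough, the mean of $d_L(f(j(b)),b)$ is less than $\eps$.

Define $\pi(\phi_tb)=T_tj(b)$ on the tower, and extend $\pi$ to an isomorphism from $(X,\mu)$ to $(Y,\lambda)$. By (\ref{tower}), the pair $(\pi\phi\pi^{-1},\pi^{-1})\in\E_{iso}$ is within $4\eps$ of $(T,f)$.
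\end{proof}

\section{Specification and isomorphisms}

So far the action on $X$ was arbitrary. We now ask that any stationary sequence of long pieces of orbits can be followed, most of the time, by a stationary orbit. This is a measurable variant of Bowen's specification property.

\begin{defin}\label{spec}
The action has the \emph{stationary specification} property if, for all $\mu\in\Mo(X)$ and $\eps>0$, there is $L>0$ in $G$ such that the following holds. For every automorphism $S$ of $(Y,\lambda)$ and every map $f:Y\to X$ with law $\mu$, there is a probability measure $m$ on $Y\times X$, invariant under $S\times\phi_L$ and with first marginal $\lambda$, such that
$$\int d_L(f(y),z)\,dm(y,z)<\eps .$$
\end{defin}

No equivariance is required of $f$. By $(\ast)$, the property does not depend on the bounded metric chosen on $X$, complete or not.

Call a continuous map \emph{nearly open} if the image of each open set is contained in the interior of its closure. Under such a map, the preimage of a dense open set is dense. Maps preserving category in this way are used in \cite{mt} to compare generic properties.

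\begin{prop}\label{qopen}
If the action has the stationary specification property, then $q$ is nearly open.
\end{prop}

\begin{proof}
Fix $(T,f)\in\E$ and $\eps>0$, and let $L$ be given by the definition for $\mu=f_*\lambda$. Every $T'$ close enough to $T$ satisfies
$$d(T,T')<\eps,\qquad\sup_{0\le s\le L}\int d(f\circ T'_s,\phi_s\circ f)\,d\lambda<\eps .$$
Let $m$ be associated with $f$ and $S=T'_L$. On the suspension of height $L$ of $(Y\times X,m,S\times\phi_L)$, put $\pi(y,z,s)=T'_sy$ and $f'(y,z,s)=\phi_sz$. Both maps are equivariant, and $\int d(f\circ\pi,f')<2\eps$. Lemma \ref{copy} gives pairs $(T^n,f^n)$ in the ball of radius $3\eps$ around $(T,f)$ with $T^n\to T'$.
\end{proof}

\begin{corol}\label{isodense}
Assume moreover that some invariant measure is not a Dirac mass. Then $\E_{iso}$ is a dense $G_\delta$ subset of $\E$, and $\Mo(X)$ has more than one element.
\end{corol}

\begin{proof}
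The Dirac masses form a closed subset of $\Mo(X)$, with empty interior by convexity. By Lemma \ref{classical} and Propositions \ref{popen} and \ref{qopen}, for a generic pair $(T,f)$ the action $T$ is weakly mixing and $f_*\lambda$ is not a Dirac mass. A non-trivial factor of a weakly mixing action is aperiodic, so Lemma \ref{iso} gives the first assertion.

Suppose that $\Mo(X)=\{\mu\}$. Then $\mu$ is ergodic, and for a generic pair $T$ is disjoint from $(X,\mu)$. The joining carried by the graph of $f$ is then a product, which forces $\mu$ to be a Dirac mass.
\end{proof}

The last ingredient is that each of $p$ and $q$ can be moved by a definite amount while the other hardly changes.

\begin{lem}\label{move}
Suppose that $\Mo(X)$ has more than one element. For every $\rho>0$ there is $r>0$ such that, for all $e\in\E$ and $\eta>0$, the ball $B(e,\rho)$ contains points $e'$ and $e''$ with
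\begin{equation}\label{mobility}
d(pe',pe)<\eta,\quad d(qe',qe)>r,\qquad d(qe'',qe)<\eta,\quad d(pe'',pe)>r .
\end{equation}
\end{lem}

\begin{proof}
We may assume $\rho<1$. Choose $a>0$ such that both $\A$ and $\Mo(X)$ have diameter larger than $2a$, and let $r=a\rho/3$. Write $e=(T,f)$ and $\mu=f_*\lambda$. Let $Y'=Y\times Y\times\{0,1\}$, with coordinates $(y,y_1,i)$ and with the product measure for which $i=1$ has probability $\rho/3$.

Choose $R\in\A$ with $d(T,R)>a$, and let $T'=T\times R\times{\rm Id}$ and $f'=f(y)$. Let $\pi=y$ if $i=0$, and $\pi=y_1$ if $i=1$. Then $f'$ has law $\mu$, $\Delta(T,\pi)=\frac\rho3\,d(T,R)\in(r,\frac\rho3]$, and $\int d(f\circ\pi,f')\le\rho/3$. Lemma \ref{copy} gives $e'$.

Next choose $(R,f_1)\in\E$ such that the law $\mu_1$ of $f_1$ satisfies $d(\mu,\mu_1)>a$. Let $T'=T\times R\times{\rm Id}$ and $\pi=y$. Let $f'=f(y)$ if $i=0$, and $f'=f_1(y_1)$ if $i=1$. Now $\pi$ is a factor map and $\int d(f\circ\pi,f')\le\rho/3$. The law of $f'$ is at distance $\frac\rho3\,d(\mu,\mu_1)>r$ from $\mu$. Lemma \ref{copy} gives $e''$.
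\end{proof}

\section{Matching measures with actions}

The homeomorphism comes from a back and forth argument, which is purely topological.

\begin{prop}\label{match}
Let $E$, $P$, $Q$ be non-empty complete separable metric spaces. Let $p:E\to P$ and $q:E\to Q$ be $1$-Lipschitz nearly open maps with dense images, satisfying the conclusion of Lemma \ref{move}. Then every dense $G_\delta$ subset of $E$ contains a set which $p$ and $q$ map homeomorphically onto dense $G_\delta$ subsets of $P$ and $Q$.
\end{prop}

\begin{proof}
A \emph{cell} is a triple $(U,V,O)$ of non-empty open subsets of $P$, $Q$, $E$, such that $p(O)$ is a dense subset of $U$ and $q(O)$ is a dense subset of $V$. Any non-empty open set $O'$ defines a cell $(U',V',O')$, where $U'$ and $V'$ are the interiors of $\overline{p(O')}$ and $\overline{q(O')}$. Denote by $O^\rho$ the open $\rho$-neighbourhood of $O$.

\medskip
\emph{Removing a small cell.} Let $(U,V,O)$ be a cell, $e_0\in O$ and $\rho>0$. We claim that, for every small enough open neighbourhood $O'$ of $e_0$, we have $\overline{U'}\subset U$ and $\overline{V'}\subset V$, and there is a cell $(U\setminus\overline{U'},V\setminus\overline{V'},O'')$ with $O''\subset O^\rho$.

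Decrease $\rho$ so that $B(pe_0,2\rho)\subset U$ and $B(qe_0,2\rho)\subset V$. Let $r$ be as in (\ref{mobility}); necessarily $r<\rho$. Take $O'$ of diameter less than $r$, so that $\overline{U'}$ and $\overline{V'}$ also have diameter less than $r$. Put
$$O''=O^\rho\cap p^{-1}(U\setminus\overline{U'})\cap q^{-1}(V\setminus\overline{V'}).$$
The sets $U\setminus\overline{U'}$ and $V\setminus\overline{V'}$ are not empty, by (\ref{mobility}) applied to $e_0$. Let $W$ be a non-empty open subset of the first, and pick $e\in O$ with $pe\in W$. If $qe\notin\overline{V'}$, then $e\in O''$. Otherwise, take $e'\in B(e,\rho)$ with $pe'\in W$ and $d(qe',qe)>r$. Then $qe'\notin\overline{V'}$ and $d(qe',qe_0)<2\rho$, so $e'\in O''$. In both cases $p(O'')$ meets $W$. The argument for $q$ is symmetric, and the claim follows.

\medskip
\emph{Subdividing a cell.} Enumerate in a single sequence $(W_j)_{j\ge1}$ the elements of countable bases of $U$ and of $V$. Start from $(U,V,O)$. At step $j$, if $W_j$ meets the corresponding set of the remaining cell, remove a small cell around a point $e_0$ whose image lies in $W_j$, using $2^{-j}\rho$ in place of $\rho$. The point $e_0$ may be chosen in any given dense open set. If $W_j$ does not meet that set, it is covered by the closures of the finitely many sets already removed, so it meets one of them.

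We obtain cells $(U_j,V_j,O_j)$, as small as we like, with $O_j\subset O^\rho$. The $U_j$ are disjoint, their closures lie in $U$, and their union is dense in $U$. The same holds for the $V_j$ in $V$.

\medskip
\emph{Passing to the limit.} Write the given $G_\delta$ set as $\bigcap_{n\ge1}D_n$, with $D_n$ open and dense. We build a tree of cells. Each cell comes with an open set $N$ containing $O^\rho$ for some $\rho>0$. The root is $(P,Q,E)$, with $N=E$. The cells of level $n$ are obtained by subdividing those of level $n-1$, each with its own $\rho$. When a cell is removed around $e_0$, we take $e_0\in D_n$. We choose $\sigma\le1/n$ such that the closed ball of centre $e_0$ and radius $\sigma$ lies in $D_n$ and in the set $N$ of the parent. We take $O'\subset B(e_0,\sigma/2)$, and attach $B(e_0,\sigma)$ to the new cell.

Along each infinite branch, the balls shrink to a point $e\in\bigcap D_n$. The sets $U$ of the branch intersect exactly in $pe$, and the sets $V$ in $qe$. Let $D_0$ be the set of these points $e$. By disjointness, $p$ is a bijection from $D_0$ onto the set of points which belong to some $U$ of each level. This is a dense $G_\delta$ subset of $P$. The inverse map is continuous, because points in the same $U$ of level $n$ have preimages in a ball of radius $1/n$. The same is true of $q$.
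\end{proof}

\begin{theo}\label{general}
Consider a continuous action of $G=\R$ or $\Z$ on a Polish space $X$. Assume that it has the stationary specification property, and an invariant probability measure which is not a Dirac mass. Then there is a homeomorphism $h$ from a dense $G_\delta$ subset of $\Mo(X)$ onto a dense $G_\delta$ subset of $\A(G)$, such that $(X,\mu,\phi_t)$ is isomorphic to $h(\mu)$ for every $\mu$ in its domain.
\end{theo}

\begin{proof}
By Propositions \ref{popen} and \ref{qopen}, Corollary \ref{isodense} and Lemma \ref{move}, we may apply Proposition \ref{match} to $\E_{iso}\subset\E$. Take $h=q\circ(p|_{D_0})^{-1}$.
\end{proof}

Restricting $h$ to a smaller dense $G_\delta$ set preserves the conclusion. So its domain may be taken inside any residual subset of $\Mo(X)$.

\section{Non-positively curved manifolds}

Let $M=\tilde M/\Gamma$ be as in Theorem \ref{npc}. From now on $X=\ONF$, and $G$ is the closed group generated by the lengths of all closed geodesics. For $v\in T^1\tilde M$, let $c_v$ be its geodesic and $v^\pm$ the endpoints of $c_v$. We use the distance
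$$d(v,w)=\max_{|t|\le1}d(c_v(t),c_w(t))$$
on $T^1\tilde M$, and the quotient distance on $T^1M$. On $T^1\tilde M$, the function $t\mapsto d(g_tv,g_tw)$ is convex and $d(g_tv,v)=|t|$.

The set $F_r\subset T^1M$ of vectors whose lifts bound a flat strip of width $r$ is closed and invariant. Therefore $X=\Omega\setminus\bigcup_kF_{1/k}$ is a Polish space.

We use the flat strip theorem and three results of W.~Ballmann \cite[Lemmas III.3.1--III.3.3]{ba}. Neighbourhoods are taken in $\tilde M\cup\partial\tilde M$.
\begin{itemize}
\item[(B1)] If a geodesic $c$ bounds no flat strip of width $r$, there are neighbourhoods $U$ of $c(-\infty)$ and $V$ of $c(+\infty)$ such that any point of $U$ is joined to any point of $V$ by a geodesic. Every such geodesic passes within $r$ of $c(0)$ and bounds no flat strip of width $2r$.
\item[(B2)] If $c$ bounds no flat half-plane, and if $\gamma_n$ are isometries with $\gamma_n^{\pm1}c(0)\to c(\pm\infty)$, then for large $n$ the isometry $\gamma_n$ has an axis, whose endpoints tend to those of $c$.
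\item[(B3)] If an axis $c$ of $\gamma$ bounds no flat half-plane, then $\gamma^n\xi\to c(+\infty)$ as $n\to+\infty$, for every $\xi\neq c(-\infty)$.
\end{itemize}

\subsection{Arcs and the length spectrum}

A \emph{$\delta$-arc} from $v$ to $w$ in $T^1M$ is a pair $(u,t)$ with $t\ge1/\delta$, $d(u,v)<\delta$ and $d(g_tu,w)<\delta$. Its length is $t$. A vector $z$ \emph{$\eps$-follows} $(u,t)$ if there are lifts such that $d(g_s\tilde z,g_s\tilde u)\le\eps$ for $0\le s\le t$. The set of such $z$ is compact. The next lemma is proved in the appendix.

\begin{lem}[Shadowing]\label{shadow}
Let $K\subset X$ be compact and $0<\eps<1$. There is $\delta\in(0,\eps)$ with the following property. Let $v_0,\dots,v_n\in K$, and let $(u_i,t_i)$ be a $\delta$-arc from $v_{i-1}$ to $v_i$, for $1\le i\le n$. Then there are $z\in T^1M$ and times $0=s_0<\dots<s_n$ such that, for $1\le i\le n$:
\begin{itemize}
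\item $|s_i-s_{i-1}-t_i|\le\eps$, and $g_{s_{i-1}}z$ $\eps$-follows $(u_i,t_i)$;
\item $(z,s_i)$ is an $\eps$-arc from $v_0$ to $v_i$.
\end{itemize}
The time $s_i$ is determined by the first $i$ arcs and the vectors $v_0,\dots,v_i$.
\end{lem}

We call this operation \emph{concatenation}. The last sentence of the lemma is what will prevent errors in time from accumulating.

\medskip

Let $v\in X$, with a lift $\tilde v$ based at $x$. Since $v$ is non-wandering, there are $\delta_n$-arcs from $v$ to $v$ with $\delta_n\to0$. Any such sequence, with lengths $t_n$, gives elements $\gamma_n\in\Gamma$ with $\gamma_n^{\pm1}x\to\tilde v^\pm$ and $d(x,\gamma_nx)=t_n+o(1)$. By (B2) and (B1), $\gamma_n$ has an axis passing at distance $o(1)$ from $x$, so its translation length is $t_n+o(1)$. This is the usual closing lemma. It shows that $G\neq\{0\}$ and that
\begin{equation}\label{closing}
t_n\to0\quad\mbox{in }\R/G .
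\end{equation}

\begin{lem}\label{minimal}
If $\tilde v$ is a lift of a vector of $X$, then $\tilde v^+$ and $\tilde v^-$ lie in the closure of every $\Gamma$-orbit in $\partial\tilde M$.
\end{lem}

\begin{proof}
As $X$ is invariant under $v\mapsto-v$, it is enough to consider $\tilde v^+$. Let $V$ be an open neighbourhood of this point. We have just seen that some $\gamma\in\Gamma$ has an axis $c$ with $c(+\infty)\in V$. By (B1), we may assume that $c$ bounds no flat strip of width $1$. By (B3), the only orbit which could miss $V$ is $\{c(-\infty)\}$, and only if this point is fixed by $\Gamma$.

Suppose that it is fixed, and let $\beta\in\Gamma$. The elements $\gamma^n\beta\gamma^{-n}$, $n\ge0$, move $c(0)$ by a bounded amount, so two of them coincide. Thus $\beta$ commutes with a non-zero power of $\gamma$, and $\beta c$ is parallel to $c$. The orbit of $c(0)$ therefore stays within distance $1$ of $c$, and $\langle\gamma\rangle$ has finite index in $\Gamma$. Being torsion free, $\Gamma$ is cyclic, a contradiction.
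\end{proof}

The next three lemmas adapt the classical relation between mixing and the length spectrum \cite{da,cs3}.

\begin{lem}\label{lengths}
Let $v,w\in X$, $\delta>0$, and let $\ell$ be the length of a closed geodesic. There are $C\in\R$ and, for all large $n$, $\delta$-arcs from $v$ to $w$ of lengths $C+n\ell+o(1)$.
\end{lem}

\begin{proof}
Let $\gamma\in\Gamma$ translate a geodesic $c$ by $\ell$. By Lemma \ref{minimal}, we can choose lifts $\tilde v$ and $\tilde w$, based at $x$ and $y$, such that the ray from $x$ to $c(+\infty)$ starts $\delta/2$-close to $\tilde v$, and the ray from $y$ to $c(-\infty)$ starts $\delta/2$-close to $-\tilde w$. Since $\gamma^ny\to c(+\infty)$ and $\gamma^{-n}x\to c(-\infty)$, the segment $[x,\gamma^ny]$ projects to a $\delta$-arc from $v$ to $w$ for large $n$.

Let $b_\pm(z)=\lim_{t\to+\infty}(d(z,c(\pm t))-t)$ and $C=b_+(x)+b_-(y)$. The path through $c(n\ell/2)$ shows that $d(x,\gamma^ny)\le C+n\ell+o(1)$. Let $m_n$ be the midpoint of $[x,\gamma^ny]$. The functions $b_\pm$ are $1$-Lipschitz and $b_-(\gamma^ny)=b_-(y)+n\ell$, so
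$$d(x,\gamma^ny)\ge C+n\ell-(b_++b_-)(m_n).$$
The segments stay at bounded distance from $c$. Hence, modulo powers of $\gamma$, the points $m_n$ are bounded and accumulate only on geodesics parallel to $c$. The function $b_++b_-$ is $\gamma$-invariant and vanishes on these geodesics, so the last term tends to $0$.
\end{proof}

\begin{lem}\label{phase}
There is a continuous map $\theta:X\to\R/G$ with $\theta(g_tv)=\theta(v)+t$, such that the lengths of any $\delta_n$-arcs from $v$ to $w$, with $\delta_n\to0$, tend to $\theta(w)-\theta(v)$ in $\R/G$.
\end{lem}

\begin{proof}
Take two sequences of arcs with $\delta_n\to0$, one from $v$ to $w$ and one from $w$ to $v$. They exist by Lemma \ref{lengths}. Concatenation and (\ref{closing}) show that their lengths satisfy $t_n+t'_n\to0$ in the compact group $\R/G$. The two sequences are chosen independently, and $t'_n$ may be taken convergent. So $t_n$ has a limit $\sigma(v,w)$ which does not depend on the arcs.

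Concatenation gives $\sigma(u,v)+\sigma(v,w)=\sigma(u,w)$, and extending the arcs gives $\sigma(v,g_tw)=\sigma(v,w)+t$. If $w_n\to w$, choose $\frac1n$-arcs from $v$ to $w_n$ with lengths within $\frac1n$ of $\sigma(v,w_n)$. They are $o(1)$-arcs from $v$ to $w$, so $\sigma(v,w_n)\to\sigma(v,w)$. Take $\theta=\sigma(v_0,\cdot)$ for a fixed $v_0$.
\end{proof}

Let $X_0=\theta^{-1}(0)$. It is a Polish space on which $G$ acts, and it equals $X$ if $G=\R$. If $G=c\Z$, the flow on $X$ is the suspension of $(X_0,g_c)$. In that case
$$\mu_0\mapsto\mu=\frac1c\int_0^c(g_t)_*\mu_0\,dt$$
is a homeomorphism from $\Mo(X_0)$ to $\Mo(X)$. Indeed, it is a continuous bijection, and $\int\psi\,d\mu_0=\int\chi(\theta(v))\,\psi(g_{-\theta(v)}v)\,d\mu(v)$ for any continuous $\chi$ with mean $1$ on $\R/c\Z$ and support in $(-c/2,c/2)$.

Let $K\subset X_0$ be compact and $\eps>0$. By Lemma \ref{phase} and compactness,
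\begin{equation}\label{nearG}
\mbox{for small }\delta,\mbox{ every }\delta\mbox{-arc between vectors of }K\mbox{ has length within }\eps\mbox{ of }G .
\end{equation}
Conversely, all large elements of $G$ are approached by such lengths.

\begin{lem}\label{mixing}
Let $K\subset X_0$ be compact and $0<\delta<1$. There is $\tau_0$ such that, for all $v,w\in K$ and all $t\ge\tau_0$ in $G$, some $\delta$-arc from $v$ to $w$ has length within $\delta$ of $t$.
\end{lem}

\begin{proof}
Using a finite $\delta/2$-dense subset of $K$, it is enough to treat one pair $(v,w)$. Choose lengths of closed geodesics $\ell_1,\dots,\ell_m$ which generate a group containing a number $\eta$, with $0<\eta<\delta/8$ if $G=\R$, and $\eta=c$ if $G=c\Z$. Write $\eta=a-b$, where $a,b>0$ belong to the semigroup generated by the $\ell_j$. This semigroup contains $Nb+k\eta$ for $0\le k\le N$. So it comes within $\delta/8$ of every large element of $G$.

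Take $\eps\le\delta/8m$ such that the $\eps$-arcs from $v$ to $w$ have lengths within $\delta/4$ of $G$. Concatenate, with precision $\eps$, arcs given by Lemma \ref{lengths}: from $v$ to $v$ for $\ell_1,\dots,\ell_{m-1}$, and from $v$ to $w$ for $\ell_m$. We get a constant $C$ and, for all large $n_1,\dots,n_m$, an $\eps$-arc from $v$ to $w$ with length within $\delta/4$ of $C+\sum n_j\ell_j$. In particular $C$ is within $\delta/2$ of $G$. The result follows, since $\delta/2+\delta/4+\delta/8<\delta$.
\end{proof}

\subsection{Stationary specification}

\begin{lem}\label{exact}
Let $K\subset X_0$ be compact and $0<\eps<1$. There are $\delta\in(0,\eps)$ and $\tau>0$ with the following property. Let $(w_i,t_i)_{i\in\Z}$ be $\delta$-arcs between vectors of $K$, and let $a_i\in G$ satisfy $a_{i+1}\ge a_i+t_i+\tau$. Then there is $z\in T^1M$ such that $g_{a_i}z$ $\eps$-follows $(w_i,t_i)$ for all $i$.
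\end{lem}

\begin{proof}
Let $\eps_1=\eps/4$. By (\ref{nearG}), choose $\eps_2\le\eps_1$ such that the $\eps_2$-arcs between vectors of $K$ have lengths within $\eps_1$ of $G$. Let $\delta$ be given by Lemma \ref{shadow} for $\eps_2$, let $\tau_0$ be given by Lemma \ref{mixing} for $\delta$, and put $\tau=\tau_0+2$. By compactness it is enough to consider $1\le i\le n$, and we may assume $a_1=0$.

We concatenate the given arcs with connecting arcs, chosen one after the other. Let $\alpha_i$ and $\beta_i$ be the times which Lemma \ref{shadow} attaches to the beginning and to the end of $(w_i,t_i)$. We have $\alpha_1=a_1$. Suppose that $|\alpha_i-a_i|\le3\eps_1$. The time $\beta_i$ is already determined, and it is the length of an $\eps_2$-arc between vectors of $K$. So it is within $\eps_1$ of some $b_i\in G$, and $b_i\le a_i+t_i+5\eps_1$. Thus $a_{i+1}-b_i$ is an element of $G$ larger than $\tau_0$. Choose the next connecting arc with length within $\delta$ of it. Then
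$$|\alpha_{i+1}-a_{i+1}|\le\eps_1+\delta+\eps_2\le3\eps_1 .$$
Finally $g_{\alpha_i}z$ $\eps_2$-follows $(w_i,t_i)$, so $g_{a_i}z$ $\eps$-follows it.
\end{proof}

The vector $z$ may bound a thin flat strip, and it does not depend equivariantly on the data. We deal with the first point by inserting rare long excursions, and with the second by averaging.

\begin{lem}\label{stationary}
Let $K\subset X_0$ be compact and non-empty, and $0<\eps<1$. There are $\delta\in(0,\eps)$ and $\tau>0$ with the following property. Let $L\in G$, and let $\cal W$ be a finite set of $\delta$-arcs between vectors of $K$, of lengths at most $L-\tau$. Let $S$ be an automorphism of $Y$ and $\omega:Y\to\cal W$ a measurable map. Then there is an $S\times g_L$-invariant probability measure on $Y\times X_0$, with first marginal $\lambda$, for which $z$ $\eps$-follows $\omega(y)$ with probability at least $1-\eps$.
\end{lem}

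\begin{proof}
If $G=c\Z$ we may assume $\eps<c$. Choose $\eps_1\le\eps/2$ such that $\theta$ is within $\eps/2$ of $0$ at all vectors of $X$ within $2\eps_1$ of $K$. Let $\delta$ and $\tau$ be given by Lemma \ref{exact} for $\eps_1$.

\medskip
\emph{Excursions.} Fix $v\in K$. For every $k\ge1$, we claim that there is a $\delta$-arc $e_k$ from $v$ to $v$ which is $\eps_1$-followed by no vector of $F_{1/k}$. Concatenate two arcs from $v$ to $v$ with better and better precision. This gives $\delta$-arcs $(g_{-s_j}u_j,s_j+s'_j)$ with $u_j\to v$ and $s_j,s'_j\to\infty$. Suppose that each of them is $\eps_1$-followed by a vector of $F_{1/k}$. In the limit, we get a geodesic which bounds a flat strip and stays within $\eps_1$ of $c_{\tilde v}$ for all times. Whether or not it coincides with $c_{\tilde v}$, the latter then bounds a flat strip, a contradiction.

\medskip
\emph{Programs.} Choose integers $N_k$ such that $N_kL-\tau$ exceeds the length of $e_k$, and numbers $p_k>0$ with $\sum_{k\ge1}p_kN_k<\eps$. Tile $\Z$ at random by independent intervals. A tile has type $k$ and length $N_k$ with probability $p_k$; otherwise it is \emph{ordinary}, of length $1$. We take the stationary version of this renewal process, independent of $y\in Y$. Almost surely all types occur, and $\{0\}$ is an ordinary tile with probability at least $1-\eps$.

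Define a sequence $\xi$ by $\xi_n=\omega(S^ny)$ if $\{n\}$ is an ordinary tile, and $\xi_n=(k,i)$ if $n$ is the $i$-th site of a tile of type $k$. Its law $\mathbb P$ is shift invariant. It is carried by the Polish space $\Xi$ of the sequences describing such labelled tilings in which all types occur.

Let $\Sigma\subset\Xi\times T^1M$ be the set of $(\xi,z)$ such that $g_{nL}z$ $\eps_1$-follows $\xi_n$ whenever $\xi_n\in\cal W$, and $\eps_1$-follows $e_k$ whenever $\xi_n=(k,1)$. This set is closed, and invariant under the product of the shift and $g_L$. Its fibre over $\xi$ is not empty, by Lemma \ref{exact}. It lies in a compact set which depends only on $\xi_0$, and it meets no $F_{1/k}$.

\medskip
\emph{Averaging.} The probability measures on $\Sigma$ projecting to $\mathbb P$ form a convex set. It is non-empty by measurable selection, and compact since it is closed and tight. By the Markov--Kakutani theorem it contains an invariant measure. Join this measure with the law of $(y,\xi)$, independently over $\xi$. The resulting law of $(y,z)$ is $S\times g_L$-invariant, and $z$ $\eps_1$-follows $\omega(y)$ with probability at least $1-\eps$. By Poincar\'e recurrence, $z$ is almost surely non-wandering, so $z\in X$.

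If $G=\R$ the proof is complete. Otherwise, some $g_{nL}z$ is within $\eps_1+\delta$ of $K$, and $\theta(g_{nL}z)=\theta(z)$. So $\theta(z)$ has a unique representative $\bar\theta(z)$ in $[-\eps/2,\eps/2]$. We replace $z$ by $g_{-\bar\theta(z)}z\in X_0$, an operation which commutes with $g_L$.
\end{proof}

\begin{prop}\label{geospec}
The action of $G$ on $X_0$ has the stationary specification property. The measures with full support form a dense $G_\delta$ subset of $\Mo(X_0)$, and they are not Dirac masses.
\end{prop}

\begin{proof}
We use the metric $\min(d,1)$. Given $\mu\in\Mo(X_0)$ and $\eps$, take a compact set $K\subset X_0$ with $\mu(K)>1-\eps$. Let $\delta$ and $\tau$ be given by Lemma \ref{stationary}; we may enlarge $\tau$ so that $\tau\in G$. Take $L\in G$ with $\tau/L<\eps$ and $L-\tau\ge1/\delta$.

The compact set $K'=K\cap g_{\tau-L}K$ has measure larger than $1-2\eps$, and each $w\in K'$ defines a $\delta$-arc $(w,L-\tau)$ between vectors of $K$. Choose a finite set $\cal W$ of these arcs such that every orbit starting in $K'$ stays $\eps$-close to one of them. Given $S$ and $f$, let $\omega(y)$ be such an arc for $f(y)$ if $f(y)\in K'$, and any element of $\cal W$ otherwise. The measure given by Lemma \ref{stationary} satisfies $\int d_L(f(y),z)\,dm\le6\eps$. This is the specification property.

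Now let $v\in X_0$. Apply Lemma \ref{stationary} with $K=\{v\}$ and a single arc from $v$ to $v$. The second marginal is $g_L$-invariant and charges $B(v,2\eps)$. Its average over $G\cap[0,L)$ is an element of $\Mo(X_0)$ which charges $B(v,3\eps)$. As in \cite[Lemma 4.1]{cs1}, the measures charging a given non-empty open set then form an open subset of $\Mo(X_0)$, which is dense by convexity. Baire's theorem gives the second assertion.

Finally $X_0$ meets every orbit in $X$, and $v$ and $-v$ are never on the same orbit. So $X_0$ has at least two points.
\end{proof}

\noindent{\em Proof of Theorem \ref{main}, Corollary \ref{cor} and Theorem \ref{npc}(1).} In negative curvature $X=\Omega$, so it is enough to work with $X$. Proposition \ref{geospec} allows us to apply Theorem \ref{general} to the action of $G$ on $X_0$, and to restrict $h$ to measures with full support. Together with the homeomorphism between $\Mo(X_0)$ and $\Mo(X)$, this gives the statement of Theorem \ref{main}.

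The map $h$ preserves residual sets, meagre sets and the Baire property. A conjugation invariant subset of $\A(G)$ with the Baire property is meagre or residual, because there is a dense conjugacy class. This proves item 1 of the corollary. The other items follow from Lemma \ref{classical}, with three remarks. Suspension preserves ergodicity and rigidity. If $G=c\Z$, then $e^{2i\pi\theta/c}$ is an eigenfunction for every invariant measure. The generic flow is disjoint from its time reversal, by \cite[Corollary 3.3]{dr}.

Lastly, $\Mo(X)$ is the intersection of the open subsets $\{\mu:\mu(F_{1/k})<1/j\}$ of $\Mo(T^1M)$. So it is a dense $G_\delta$ subset of its closure $\PP$. \hfill$\square$

\subsection{Flat strips}\label{flat}

\noindent{\em Proof of Theorem \ref{npc}(2).} The set $\PP$ is convex, and the ergodic measures are dense in it by the first part. Let $\cal C$ be another convex set with dense ergodic measures, containing some $\nu\in\Mo(X)$. We may assume that $\cal C$ is closed.

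The open set $\{\mu\in{\cal C}:\mu(F_{1/k})<1\}$ is dense in $\cal C$, as one sees by taking convex combinations with $\nu$. Its ergodic elements give measure zero to $F_{1/k}$. Hence all the open sets $\{\mu\in{\cal C}:\mu(F_{1/k})<1/j\}$ are dense in $\cal C$. By Baire's theorem, ${\cal C}\cap\Mo(X)$ is dense in $\cal C$, so ${\cal C}\subset\PP$. \hfill$\square$

\medskip

Following \cite{me2}, a vector $v\in T^1M$ is \emph{weakly regular} if, for every $\eps>0$, there are $u_1,u_2\in X$, lifts and a time $s_0\ge0$ such that
$$d(g_t\tilde u_1,g_t\tilde v)\le\eps\quad\mbox{and}\quad d(g_{-t}\tilde u_2,g_{-t}\tilde v)\le\eps\qquad\mbox{for all }t\ge s_0 .$$

\noindent{\em Proof of Theorem \ref{npc}(3).} As $\PP$ is closed and convex, we may assume that the measure $\mu$ is ergodic. Let $v$ be weakly regular, recurrent and generic for $\mu$. Fix $\eps$, take $u_1$, $u_2$, $s_0$ as above, and let $x_1$, $x_2$ be the base points of $\tilde u_1$, $\tilde u_2$.

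There are $t_n\to\infty$ and $\gamma_n\in\Gamma$ with $\gamma_n^{-1}g_{t_n}\tilde v\to\tilde v$. Then $\gamma_nx_2\to\tilde u_1^+$ and $\gamma_n^{-1}x_1\to\tilde u_2^-$. So $[x_1,\gamma_nx_2]$ projects to an $o(1)$-arc $(w_n,\ell_n)$ from $u_1$ to $u_2$. The vectors $g_{s_0}\tilde w_n$ and $g_{\ell_n-s_0}\tilde w_n$ are within $\eps+o(1)$ of $g_{s_0}\tilde v$ and $g_{t_n-s_0}\tilde v$. Thus $|\ell_n-t_n|\le2\eps+o(1)$. By convexity, $d(g_tw_n,g_tv)\le4\eps$ on $[s_0,t_n-s_0]$ for large $n$.

Extend these arcs by fixed times at both ends, so that they join two vectors of $X_0$. Apply Lemma \ref{stationary} to one such arc, with $L=t_n+O(1)$, and average the second marginal under the flow over $[0,L]$. We get an element of $\Mo(X)$ at distance $O(\eps)+o(1)$ from the empirical measure of $v$ on $[0,t_n]$. The latter tends to $\mu$, so $\mu\in\PP$. \hfill$\square$

\medskip

Mella asks whether an ergodic measure which is a limit of periodic measures on $\ONF$ must be carried by weakly regular vectors. A variant of Heintze's construction shows that it need not be.

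Take a finite volume orientable hyperbolic $3$-manifold with one cusp. Write the metric of the cusp as $ds^2+e^{2s}(dx^2+dy^2)$, $s\le3$, with axes chosen so that the direction $\partial_y$ is irrational on the torus. Cut at $s=0$, and on $[0,3]$ use the metric $ds^2+a(s)^2dx^2+b(s)^2dy^2$. Here $a$ and $b$ are smooth, even, positive and equal to $e^s$ near $3$, with $a''>0$, $b$ constant on $[0,1]$, and $b''>0$ on $(1,3]$. Let $M$ be the double along $s=0$.

The curvature operator is diagonal, with entries $-a''/a$, $-b''/b$ and $-a'b'/ab$. So the compact manifold $M$ is non-positively curved, and negatively curved outside $\{|s|\le1\}$. This region lifts to the product of a negatively curved strip, with core geodesic $\{s=0\}$, and the line of the coordinate $y$. The geodesics which bound a flat strip are those of the torus $\{s=0\}$ and those tangent to $\pm\partial_y$ in this region. In particular $\ONF$ is open.

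Let $\mu_\alpha$ be the Lebesgue measure on the unit vectors tangent to the torus which make the oriented angle $\alpha$ with $\partial_y$. If $\alpha\neq0$ is small, these vectors are weakly regular. Indeed, in the strip there are geodesics asymptotic to the core which leave the strip in the other time direction. So $\mu_\alpha\in\PP$, and the ergodic measure $\mu_0=\lim\mu_\alpha$ is in $\PP$ too. By \cite{cs3}, it is a limit of periodic measures on $\ONF$.

However, suppose that a lifted ray stays within $1/2$ of a lifted geodesic of $\mu_0$. Its projection to the strip is a bounded geodesic, hence a point, and so its geodesic bounds a flat strip. Thus $\mu_0$ gives measure zero to the weakly regular vectors.

\section{Additional examples}

Theorem \ref{general} also applies to the following systems, provided that some invariant measure is not a Dirac mass. In both cases, the generic invariant measures are matched with the generic automorphisms.

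\medskip

$\bullet$ \emph{Mixing two-sided Markov shifts on a finite or countable alphabet.}

\smallskip

Given $\mu$, choose a finite set $F$ of letters with measure close to $1$, and $\tau$ such that any two letters of $F$ are joined by a path with $\tau$ steps. Fix such paths, and take $L$ large. Keep the word $f(y)_0\dots f(y)_{L-\tau}$ if its end letters are in $F$, and otherwise replace it by a fixed word of the same length with this property. Joining these words along the $S$-orbit of $y$ defines a map $z$ with $z\circ S=\phi_L\circ z$. The measure on its graph satisfies Definition \ref{spec}.

\medskip

$\bullet$ \emph{Homeomorphisms of compact metric spaces with Bowen's specification property.}

\smallskip

This includes the mixing basic sets of Axiom A diffeomorphisms. Let $\tau$ be the gap associated with $\eps$, and take $L>\tau/\eps$. Consider the pairs $((x_n),z)\in X^\Z\times X$ with $d(\phi_{nL+t}z,\phi_tx_n)\le\eps$ for all $n$ and $0\le t\le L-\tau$. They form a compact invariant set which projects onto $X^\Z$. The law of $(f(S^ny))_n$ lifts to an invariant measure on it, and we conclude by a relatively independent joining, as in Lemma \ref{stationary}.

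\medskip

The general theorem of \cite{cs1} assumes transitivity, a closing lemma and a local product structure. Its proof glues a fixed number of orbits, whereas we glue infinitely many with a fixed precision. We do not know whether these three axioms alone give an analogue of Theorem \ref{general}.

\section{Appendix : the shadowing lemma}

We prove Lemma \ref{shadow}. The argument is a local to global principle for broken geodesics, based on (B1) as in the closing lemmas of \cite{cs1,cs3}. Put $\eps_1=\eps/6$.

Let $\tilde v\in T^1\tilde M$ be based at $x$. Say that a point $y$ is \emph{$\eta$-ahead} of $\tilde v$ if $d(x,y)\ge1/\eta$ and the angle at $x$ between $\tilde v$ and $y$ is less than $\eta$. Say that it is \emph{$\eta$-behind} $\tilde v$ if it is $\eta$-ahead of $-\tilde v$. There is $\eta>0$ such that the following holds for all lifts $\tilde v$ of vectors of $K$.

\medskip
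\noindent(a) \emph{If $y^-$ is $\eta$-behind and $y^+$ is $\eta$-ahead of $\tilde v$, then the tangent vector of $[y^-,y^+]$ at distance $d(y^-,x)$ from $y^-$ is within $\eps_1$ of $\tilde v$. The same is true if one of the points $y^\pm$ is replaced by $x$.}
\medskip

Otherwise there are counterexamples with $\eta_n\to0$. Modulo $\Gamma$, we may assume that $\tilde v_n$ converges to a lift $\tilde v$ of a vector of $K$, so that $y_n^\pm\to\tilde v^\pm$. By (B1), the distance from $x$ to $[y_n^-,y_n^+]$ tends to $0$. The base points of the tangent vectors in question therefore tend to $x$. These vectors point to $y_n^+$, so they tend to $\tilde v$, a contradiction. The case where one of the points is $x$ is immediate.

\medskip

Now consider arcs as in the lemma. Lift successively $v_0,u_1,v_1,u_2,\dots$, by a fixed rule, so that $d(\tilde u_i,\tilde v_{i-1})<\delta$ and $d(g_{t_i}\tilde u_i,\tilde v_i)<\delta$. Let $x_i$ be the base point of $\tilde v_i$, and put $s_i=d(x_0,x_i)$. This number depends only on the data up to the index $i$. We have $|d(x_{i-1},x_i)-t_i|<2\delta$. By convexity, the point of $[x_{i-1},x_i]$ at distance $1$ from $x_{i-1}$ is within $4\delta$ of $c_{\tilde v_{i-1}}(1)$. So the angle between this segment and $\tilde v_{i-1}$ is $O(\delta)$, by comparison with the Euclidean plane. The same holds at the other end.

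By comparison again, a segment issued from $x_{i-1}$ and passing within $1$ of $x_i$ makes an angle $O(\delta)$ with $[x_{i-1},x_i]$. Hence, if $\delta\le\eps_1$ is small enough in terms of $\eta$:

\medskip
\noindent(b) \emph{If $[x_{i-1},y]$ passes within $1$ of $x_i$, then $y$ is $\eta$-ahead of $\tilde v_{i-1}$. If $[y,x_i]$ passes within $1$ of $x_{i-1}$, then $y$ is $\eta$-behind $\tilde v_i$.}
\medskip

We show by induction on $k-j\ge1$ that $x_k$ is $\eta$-ahead of $\tilde v_j$ and that $x_j$ is $\eta$-behind $\tilde v_k$. For $k=j+1$ this is (b). For larger $k-j$, the induction hypothesis and (a) show that $[x_j,x_k]$ passes within $\eps_1$ of each $x_i$ with $j<i<k$. In particular it passes within $1$ of $x_{j+1}$ and of $x_{k-1}$, and (b) applies again.

Let $\tilde z$ be the initial vector of $[x_0,x_n]$. By (a),
$$d(g_{s_i}\tilde z,\tilde v_i)\le\eps_1\qquad\mbox{for }0\le i\le n .$$
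Since $[x_0,x_i]$ passes within $\eps_1$ of $x_{i-1}$, we also have
$$|s_i-s_{i-1}-t_i|\le2\eps_1+2\delta\le\eps .$$
In particular the $s_i$ increase and $s_1\ge1/\eps$, so $(z,s_i)$ is an $\eps$-arc from $v_0$ to $v_i$. Finally, $d(g_{s_{i-1}+t}\tilde z,g_t\tilde u_i)$ is at most $\eps_1+\delta$ at $t=0$, and at most $3\eps_1+3\delta\le\eps$ at $t=t_i$. By convexity it is at most $\eps$ in between. \hfill$\square$

\begin{thebibliography}{BHT}

\bibitem[Ba]{ba} W. Ballmann, \emph{Lectures on spaces of nonpositive curvature}, DMV Seminar 25, Birkh\"auser, 1995.

\bibitem[Be]{be} K. Belarif, Genericity of weak-mixing measures on geometrically finite manifolds, arXiv:1610.03641.

\bibitem[BHT]{bht} L. Bowen, Y. Hartman, O. Tamuz, Generic stationary measures and actions, arXiv:1405.2260.

\bibitem[CS1]{cs1} Y. Coud\`ene, B. Schapira, Generic measures for hyperbolic flows on non-compact spaces, \emph{Israel J. Math.} 179 (2010); arXiv:0707.2515.

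\bibitem[CS2]{cs2} Y. Coud\`ene, B. Schapira, Counterexamples in non-positive curvature, \emph{Discrete Contin. Dyn. Syst.} 30 (2011); arXiv:1004.5272.

\bibitem[CS3]{cs3} Y. Coud\`ene, B. Schapira, Generic measures for geodesic flows on nonpositively curved manifolds, \emph{J. \'Ec. polytech. Math.} 1 (2014); arXiv:1401.5282.

\bibitem[Da]{da} F. Dal'bo, Topologie du feuilletage fortement stable, \emph{Ann. Inst. Fourier} 50 (2000).

\bibitem[DR]{dr} A. Danilenko, V. Ryzhikov, On self-similarities of ergodic flows, \emph{Proc. London Math. Soc.} 104 (2012); arXiv:1011.0343.

\bibitem[dJ]{dj} A. del Junco, Disjointness of measure-preserving transformations, minimal self-joinings and category, in \emph{Ergodic theory and dynamical systems I}, Progr. Math. 10, Birkh\"auser, 1981.

\bibitem[GeK]{gek} K. Gelfert, D. Kwietniak, On density of ergodic measures and generic points, \emph{Ergodic Theory Dynam. Systems} 38 (2018).

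\bibitem[GK]{gk} E. Glasner, J. King, A zero-one law for dynamical properties, \emph{Contemp. Math.} 215 (1998); arXiv:math/9612222.

\bibitem[Ha]{ha} P. Halmos, \emph{Lectures on ergodic theory}, Mathematical Society of Japan, 1956.

\bibitem[Li]{li} D. Lind, Locally compact measure preserving flows, \emph{Adv. Math.} 15 (1975).

\bibitem[Me1]{me1} P. Mella, A new condition for the genericity of ergodic measures on Riemannian manifolds, arXiv:2508.07378.

\bibitem[Me2]{me2} P. Mella, Genericity of ergodic measures on non-positively curved manifolds with flat strips, arXiv:2509.04916.

\bibitem[MT]{mt} J. Melleray, T. Tsankov, Generic representations of abelian groups and extreme amenability, \emph{Israel J. Math.} 198 (2013).

\bibitem[Ru]{ru} D. Rudolph, Residuality and orbit equivalence, \emph{Contemp. Math.} 215 (1998).

\bibitem[Si]{si} K. Sigmund, On the space of invariant measures for hyperbolic flows, \emph{Amer. J. Math.} 94 (1972).

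\bibitem[Zi]{zi} R. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
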